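\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{condition}[thm]{Condition}

\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\ub}{\bar{\boldsymbol u}}
\newcommand{\bv}{\boldsymbol v}
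\newcommand{\bx}{\boldsymbol x}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\Hs}{\boldsymbol H_\sigma}
\newcommand{\Vs}{\boldsymbol V_\sigma}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title[The invariant measure of the Allen--Cahn--Navier--Stokes system]
{A short proof of uniqueness and asymptotic stability of the invariant measure for the stochastic Allen--Cahn--Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Di Primio, Scarpa and Zanella states that the two-dimensional stochastic Allen--Cahn--Navier--Stokes system, with singular potential and Dirichlet boundary conditions, has a unique and asymptotically stable invariant measure if the phase diffusion is strong and enough velocity modes are forced. We give a short proof. The regularity required of solutions forces the Allen--Cahn noise to vanish at the mixed state, so the order parameter decays whatever the velocity does. One energy inequality then couples any solution to a stationary Navier--Stokes flow, and a minorisation argument concludes. The proof identifies the invariant measure and gives Wasserstein convergence from every initial state, with a threshold for the diffusion that does not depend on the viscosity.
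\end{abstract}
\maketitle

\section{Introduction}

Diffuse interface models describe a mixture of two fluids by an order parameter $\varphi\in[-1,1]$. The values $\pm1$ are the pure phases and $0$ is the perfectly mixed state. The constraint on $\varphi$ is enforced by a singular potential $F$, typically the logarithmic potential of Flory and Huggins. The velocity $\bu$ transports $\varphi$ and is driven in turn by capillary forces. With random forcing in both equations, the model on a bounded smooth domain $\OO\subset\mathbb R^2$ reads
\begin{equation}\label{ACNS}
\begin{cases}
\dd\bu+[-\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p-w\nabla\varphi]\,\dd t=G_1(\bu)\,\dd W_1 &\text{in }\OO,\\
\dd\varphi+[\bu\cdot\nabla\varphi+w]\,\dd t=G_2(\varphi)\,\dd W_2 &\text{in }\OO,\\
\operatorname{div}\bu=0,\qquad w=-\beta\Delta\varphi+F'(\varphi) &\text{in }\OO,\\
\bu=0,\qquad\varphi=0&\text{on }\partial\OO.
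\end{cases}
\end{equation}
Here $\nu,\beta>0$ and $G_2(\varphi)\,\dd W_2=\sum_k g_k(\varphi)\,\dd W_2^k$.

Well-posedness with Neumann conditions on $\varphi$ is due to Di Primio, Grasselli and Scarpa \cite{DPGS}. The long-time behaviour was studied by Di Primio, Scarpa and Zanella \cite{DSZ}. Their main result \cite[Theorems 6.12 and 6.14]{DSZ} is the uniqueness and asymptotic stability of the invariant measure of \eqref{ACNS}, when $\beta$ is large and $G_1$ is non-degenerate on sufficiently many low modes. We know of no other proof than theirs.

That proof belongs to the method of generalised couplings, in which a shift of the noise steers the determining modes \cite{FP} of one solution towards those of another. The method is developed in \cite{HMS,GMR,KS}. For the Navier--Stokes equations with multiplicative noise, the closest results are those of Odasso \cite{Od} and of Ferrario and Zanella \cite{FZ}. In \cite{DSZ} two general solutions of \eqref{ACNS} are compared in the energy norm. This requires integrability of $F''(\varphi)$, higher moments and tail estimates for three functionals. The Feller property and three abstract criteria from \cite{GMR,KS} then give the conclusion.

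All of this can be avoided. The solutions considered in \cite{DSZ} take values in $H^2\cap H^1_0$, and we show that such a solution can exist only if
\begin{equation}\label{compat}
g_k(0)=0\qquad\text{for every }k.
\end{equation}
Thus \eqref{compat}, although not listed in \cite{DSZ}, is implicit in every statement about the transition semigroup of \eqref{ACNS}: without it there are no solutions and no semigroup. It makes $\varphi=0$ an invariant state, which attracts in $L^2$ for large $\beta$, uniformly in the velocity. It is therefore enough to compare a solution with $(\ub,0)$, where $\ub$ is a stationary Navier--Stokes flow. In this comparison the potential enters only through the bound $F''\ge-L_F$, and the coefficients are functions of $\ub$, so Birkhoff's theorem replaces the tail estimates. A minorisation argument of a few lines replaces the abstract criteria.

Several ingredients have clear precedents. Boundary compatibility conditions are well known for linear stochastic parabolic equations \cite{Fl,Lo}. The $L^2$ estimate at large diffusion is the one used for the Allen--Cahn equation in \cite{SZ}. The stopped Girsanov shift is taken from \cite{HMS,GMR}, and the exponentially weighted estimate in expectation from \cite{Od,FZ,DSZ}. The last step is a variant of Doeblin's argument and of the lower bound technique \cite{LY}; truncating a density to extract a true coupling also appears in \cite{KS}. No uniqueness or stability theorem from these works is used, and neither is any lemma of \cite{DSZ}.

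\smallskip
\noindent\textbf{Main results.} We work under Condition~\ref{cond}, which is weaker than the joint condition of \cite{DSZ}.
\begin{itemize}
\item The law of every solution with finite mean initial energy converges, in the Wasserstein distance of the energy norm, to $\vartheta=\pi\otimes\delta_0$. Here $\pi$ is an invariant measure of the stochastic Navier--Stokes equations. See Theorem~\ref{main}.
\item The measure $\vartheta$ is the only invariant measure of \eqref{ACNS}. It is ergodic and is carried by regular states separated from the pure phases. See Corollary~\ref{cor}, which contains \cite[Theorems 6.12 and 6.14]{DSZ}.
\end{itemize}
The construction of solutions, which those theorems presuppose, is not our subject. Neither are the results of \cite{DSZ} for Neumann conditions.

\smallskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:acns} proves \eqref{compat} and two a priori bounds. The measure $\vartheta$ is constructed in Section~\ref{sec:ex}, and the main results are proved in Section~\ref{sec:uniq}. Appendix~\ref{app} compares our condition with that of \cite{DSZ}.

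\section{Mathematical setting}\label{sec:setting}

\subsection{Notation and functional spaces}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\OO)$, for scalars, vectors and matrices alike. Set
\[
H=L^2(\OO),\qquad V_1=H^1_0(\OO),\qquad V_2=H^2(\OO)\cap H^1_0(\OO),
\]
and let $\mu_1$ be the first Dirichlet eigenvalue of $-\Delta$. The closures in $L^2$ and $H^1$ of the compactly supported smooth solenoidal fields are $\Hs$ and $\Vs$. The Stokes operator $\bA$ has eigenvalues $\lambda_1\le\lambda_2\le\cdots$, and $P_M$ is the projection onto its first $M$ eigenfunctions. The convection term $\bB(\bu,\bv)\in\Vs^*$ is the functional defined by $(\bu\cdot\nabla)\bv$; it satisfies $\langle\bB(\bu,\bv),\bv\rangle=0$.

The state space and the energy are
\[
\cX=\Hs\times\{y\in V_1:|y|\le1\},\qquad \cE(\bx,y)=\|\bx\|^2+\beta\|\nabla y\|^2 .
\]
With the metric $\mathsf d(z,z')=\cE(z-z')^{1/2}$ the space $\cX$ is Polish. We denote the associated $1$-Wasserstein distance by $\mathcal W_{\mathsf d}$, and we write $\mu(f)=\int f\,\dd\mu$.

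The notation $\dd\xi\le\Theta\,\dd t+\dd\cM$ means that $\xi$ is a continuous real It\^o process with drift at most $\Theta$. The local martingale $\cM$ may change from line to line. For $\xi\ge0$, expectations are taken in such inequalities by localisation and Fatou's lemma. We use the It\^o formula for the squared norm in a Gelfand triple \cite[Theorem 4.2.5]{LR15}, in its localised form.

\subsection{Interpolation inequalities}
Let $K_L$ be a constant in Ladyzhenskaya's inequality $\|v\|_{L^4}^2\le K_L^2\|v\|\|\nabla v\|$ on $H^1_0$. For $\bv,\bx\in\Vs$ it gives
\begin{equation}\label{B}
2|\langle\bB(\bv,\bx),\bv\rangle|\le\nu\|\nabla\bv\|^2+K_L^4\nu^{-1}\|\nabla\bx\|^2\|\bv\|^2 .
\end{equation}
For $y\in V_2$, interpolation and elliptic regularity give $\|\nabla y\|_{L^4}^2\le K\|\nabla y\|\|\Delta y\|$ with $K=K(\OO)$. Integrating by parts, we obtain for $\bx\in\Vs$
\begin{equation}\label{Kort}
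|(\bx\cdot\nabla y,\Delta y)|=|(\nabla\bx,\nabla y\otimes\nabla y)|\le K\|\nabla\bx\|\|\nabla y\|\|\Delta y\|.
\end{equation}

\subsection{Assumptions}
Let $W_1,W_2$ be independent cylindrical Wiener processes on separable Hilbert spaces $U_1,U_2$, and let $W_2^k$ be the coordinates of $W_2$ in an orthonormal basis. The following hypotheses hold throughout, with positive constants $L_F,L_{G_1},L_{G_2}$.
\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item\label{HF} $F\in C^2(-1,1)$, $F'(0)=0$ and $F''\ge-L_F$.
\item\label{HG1} The map $G_1:\Hs\to\mathcal L_{HS}(U_1,\Hs)$ satisfies
\[
\|G_1(\bx)\|_{HS}^2\le L_{G_1},\qquad \|G_1(\bx)-G_1(\bx')\|^2_{HS}\le L_{G_1}\|\bx-\bx'\|^2 .
\]
\item\label{HG2} $\sum_k\|g_k\|^2_{W^{1,\infty}(-1,1)}\le L_{G_2}$.
\item\label{Hnd} There are $M\ge1$ and a bounded measurable map $G_1^{-1}:\Hs\to\mathcal L(\Hs,U_1)$ such that $G_1(\bx)G_1^{-1}(\bx)=P_M$ for all $\bx$.
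\end{enumerate}

\begin{remark}
These hypotheses are contained in (A2)--(A4) and (A7) of \cite{DSZ}, with the Lipschitz bound normalised as in the estimates of that paper. Its assumptions (A5) and (A6), on the growth of $F''$ and the order of vanishing of $g_k$ at $\pm1$, are not needed.
\end{remark}

The potential is used only through the next lemma.

\begin{lem}\label{lem:F}
Let $y\in V_2$ satisfy $|y|<1$ a.e.\ and $F'(y)\in H$, and let $\bx\in\Vs$. Then
\[
(F'(y),y)\ge-L_F\|y\|^2,\qquad (F'(y),\Delta y)\le L_F\|\nabla y\|^2,\qquad (F'(y)\nabla y,\bx)=0 .
\]
\end{lem}

\begin{proof}
The function $F'(r)+L_Fr$ is nondecreasing and vanishes at $0$, which gives the first claim. Let $y_m$ be the truncation of $y$ at the levels $\pm m$, with $0<m<1$. Then $F'(y_m)\in V_1$ and $F(y_m)\in H^1(\OO)$, so
\[
(F'(y_m),\Delta y)=-\int_\OO F''(y_m)|\nabla y_m|^2\le L_F\|\nabla y\|^2,\qquad (F'(y_m)\nabla y_m,\bx)=0 .
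\]
Since $|F'(y_m)|\le|F'(y)|+2L_F$, we can let $m\uparrow1$ by dominated convergence.
\end{proof}

\section{Results on the Allen--Cahn--Navier--Stokes system}\label{sec:acns}

\subsection{Solutions and the compatibility condition}

\begin{defin}\label{def}
A \emph{solution} of \eqref{ACNS} consists of a filtered probability space satisfying the usual conditions, Wiener processes $W_1,W_2$ relative to its filtration $(\cF_t)_{t\ge0}$, and a progressively measurable $\cX$-valued process $Z=(\bu,\varphi)$ with the following properties. Almost surely, for every $T>0$,
\begin{gather*}
\bu\in L^\infty(0,T;\Hs)\cap L^2(0,T;\Vs),\qquad \varphi\in L^\infty(0,T;V_1)\cap L^2(0,T;V_2),\\
|\varphi|<1\ \text{a.e.},\qquad F'(\varphi)\in L^2(0,T;H),
\end{gather*}
and the two evolution equations hold in integrated form in $\Vs^*$ and $V_1^*$.
\end{defin}

This class contains the strong and martingale solutions of \cite[Definitions 3.1 and 3.3]{DSZ}. By Lemma~\ref{lem:F}, the force $w\nabla\varphi$ equals $-\beta\Delta\varphi\nabla\varphi$ in $\Vs^*$, and by \eqref{Kort} it belongs to $L^2(0,T;\Vs^*)$. The same is true of $\bB(\bu,\bu)$. Hence $\bu$ is continuous in $\Hs$, and the It\^o formula applies to $\|\bu\|^2$.

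Whenever we speak of the \emph{transition semigroup} $P$, we assume what is needed to define it. Namely, a solution $Z^z$ starting at $z$ is given for each $z\in\cX$, and $P_tf(z)=\E f(Z^z_t)$ defines a Markov semigroup. In \cite{DSZ}, $Z^z$ is the strong solution.

\begin{lem}\label{lem:compat}
If \eqref{ACNS} has a solution, then \eqref{compat} holds. Moreover, with $\ell:=2L_F+L_{G_2}$, every solution satisfies
\begin{align}
\dd\|\varphi\|^2&\le\big[-2\beta\|\nabla\varphi\|^2+\ell\|\varphi\|^2\big]\dd t+\dd\cM,\label{L2}\\
\dd\|\nabla\varphi\|^2&\le\big[-2\beta\|\Delta\varphi\|^2+\ell\|\nabla\varphi\|^2+2(\bu\cdot\nabla\varphi,\Delta\varphi)\big]\dd t+\dd\cM.\label{H1}
\end{align}
\end{lem}

\begin{proof}
Both $\bu$ and $\nabla\varphi$ lie in $L^4(0,T;L^4)$. So the drift $\Phi=\beta\Delta\varphi-F'(\varphi)-\bu\cdot\nabla\varphi$ of $\varphi$ lies in $L^2(0,T;H)$ almost surely. Let $\Pi_n$ be the projection onto the first $n$ Dirichlet eigenfunctions. The finite-dimensional It\^o formula gives
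\begin{multline}\label{Galerkin}
\sum_k\int_0^t\|\nabla\Pi_ng_k(\varphi)\|^2\,\dd s
=\|\nabla\Pi_n\varphi_t\|^2-\|\nabla\Pi_n\varphi_0\|^2\\
+2\int_0^t(\Pi_n\Delta\varphi,\Phi)\,\dd s+2\sum_k\int_0^t(\Pi_n\Delta\varphi,g_k(\varphi))\,\dd W_2^k .
\end{multline}
Almost surely $\Pi_n\Delta\varphi\to\Delta\varphi$ in $L^2(0,T;H)$, and $\sum_k\|g_k(\varphi)\|^2\le L_{G_2}|\OO|$. The stochastic integral therefore converges in probability, locally uniformly in $t$. Along a subsequence, almost surely, the whole right-hand side has a finite limit for all $t$.

The integrands on the left increase with $n$. By monotone convergence, $\sup_n\|\nabla\Pi_ng_k(\varphi)\|$ is finite for almost every $(\omega,t)$, which means that $g_k(\varphi)\in H^1_0(\OO)$. On the other hand, $g_k(\varphi)-g_k(0)\in H^1_0(\OO)$, because $g_k$ is Lipschitz and $\varphi\in H^1_0(\OO)$. So the constant $g_k(0)$ belongs to $H^1_0(\OO)$ and must vanish.

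It follows that
\[
\sum_k\|g_k(\varphi)\|^2\le L_{G_2}\|\varphi\|^2,\qquad \sum_k\|\nabla g_k(\varphi)\|^2\le L_{G_2}\|\nabla\varphi\|^2 .
\]
The limit of \eqref{Galerkin} and Lemma~\ref{lem:F} now give \eqref{H1}. The It\^o formula for $\|\varphi\|^2$, Lemma~\ref{lem:F} and $(\bu\cdot\nabla\varphi,\varphi)=0$ give \eqref{L2}.
\end{proof}

\subsection{A priori estimates}
From now on we assume that
\begin{equation}\label{a}
a:=\beta\mu_1-L_F-\tfrac12L_{G_2}>0 .
\end{equation}

\begin{prop}\label{prop:apriori}
Set $c_0=2\min\{\nu\lambda_1,a\}$. Every solution satisfies, for all $t\ge0$,
\begin{gather}
e^{at}\,\E\|\varphi_t\|^2+\frac a{\mu_1}\E\int_0^te^{as}\|\nabla\varphi_s\|^2\,\dd s\le\E\|\varphi_0\|^2\le|\OO|,\label{decay}\\
\E\,\cE(Z_t)\le e^{-c_0t}\,\E\,\cE(Z_0)+L_{G_1}/c_0 .\label{energy}
\end{gather}
\end{prop}

\begin{proof}
Note that $a+\ell=2\beta\mu_1-a$. By \eqref{L2} and Poincar\'e's inequality, the drift of $e^{at}\|\varphi\|^2$ is at most $-(a/\mu_1)e^{at}\|\nabla\varphi\|^2$. This proves \eqref{decay}. Next,
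\[
\dd\|\bu\|^2\le\big[-2\nu\|\nabla\bu\|^2-2\beta(\bu\cdot\nabla\varphi,\Delta\varphi)+L_{G_1}\big]\dd t+\dd\cM .
\]
When we add $\beta$ times \eqref{H1}, the coupling terms cancel. Since $\|\Delta\varphi\|^2\ge\mu_1\|\nabla\varphi\|^2$, we get $\dd\cE(Z)\le[L_{G_1}-c_0\cE(Z)]\,\dd t+\dd\cM$, and \eqref{energy} follows.
\end{proof}

\begin{remark}\label{rem:Q}
The estimates \eqref{L2}, \eqref{H1} and \eqref{decay} use only the equation for $\varphi$ and the regularity of the paths. They remain true under any equivalent probability measure for which $W_2$ is still an $(\cF_t)$-Wiener process.
\end{remark}

\section{Existence of an invariant measure}\label{sec:ex}

We need two classical facts about the Navier--Stokes equations
\begin{equation}\label{NS}
\dd\ub+[\nu\bA\ub+\bB(\ub,\ub)]\,\dd t=D(t,\ub)\,\dd t+G_1(\ub)\,\dd W_1 .
\end{equation}

\begin{prop}\label{prop:NS}
\begin{enumerate}[(i)]
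\item Let $D:\Omega\times[0,\infty)\times\Hs\to\Hs$ be progressively measurable. Suppose that, for a continuous adapted process $\xi$,
\[
\|D(t,\bx)\|\le\xi_t(1+\|\bx\|),\qquad\|D(t,\bx)-D(t,\bx')\|\le\xi_t(1+\|\bx'\|)\|\bx-\bx'\| .
\]
Then, for each $\cF_0$-measurable initial datum, \eqref{NS} has a pathwise unique solution in $C([0,\infty);\Hs)\cap L^2_{\rm loc}(0,\infty;\Vs)$.
\item For $D=0$ the solution is unique in law and Markov. It has an ergodic invariant measure $\pi$ such that
\begin{equation}\label{pi}
\int\|\nabla\bx\|^2\,\pi(\dd\bx)\le\frac{L_{G_1}}{2\nu}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
If $\xi$ and the datum are bounded, (i) follows from the well-posedness theorem for locally monotone coefficients \cite[Theorem 1.1]{LR10}. Its hypotheses are verified for the Navier--Stokes terms in \cite[Example 3.3]{LR10}. The perturbation $D$ has linear growth and adds only $C(1+\|\bx'\|)$ to the monotonicity coefficient, which the theorem allows. The general case follows by stopping.

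For $D=0$ the same theorem gives the Markov property, and pathwise uniqueness gives uniqueness in law. For two solutions $\ub,\ub'$ with deterministic data, \eqref{B} shows that
\[
\exp\Big(-L_{G_1}t-K_L^4\nu^{-1}\int_0^t\|\nabla\ub\|^2\,\dd s\Big)\|\ub_t-\ub_t'\|^2
\]
is a supermartingale. Hence the semigroup is Feller. The solution starting at $0$ satisfies $2\nu\,\E\int_0^t\|\nabla\ub\|^2\,\dd s\le L_{G_1}t$. The Krylov--Bogoliubov theorem \cite[Chapter 3]{DZ} thus gives an invariant measure satisfying \eqref{pi}. At least one of its ergodic components satisfies \eqref{pi} too.
\end{proof}

We fix such a measure $\pi$ and set $\vartheta:=\pi\otimes\delta_0$.

\begin{prop}\label{prop:inv}
The measure $\vartheta$ is invariant for $P$.
\end{prop}

\begin{proof}
By \eqref{decay}, a solution starting at $(\bx,0)$ has $\varphi\equiv0$. Its velocity then solves \eqref{NS} with $D=0$, and $\pi$ is invariant for that equation.
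\end{proof}

\section{Uniqueness and asymptotic stability of the invariant measure}\label{sec:uniq}

\begin{condition}\label{cond}
The parameters $\beta$ and $M$ satisfy
\[
\beta\mu_1>L_F+\frac{L_{G_2}}2,\qquad\nu\lambda_{M+1}>L_{G_1}\Big(1+\frac{K_L^4}{2\nu^2}\Big).
\]
\end{condition}

The first inequality is \eqref{a} and does not involve $\nu$. The second does not involve $\beta$ and holds, for any $\nu>0$, once $M$ is large.

\begin{thm}\label{main}
Let \ref{HF}--\ref{Hnd} and Condition~\ref{cond} hold. Then every solution of \eqref{ACNS} with $\E\,\cE(Z_0)<\infty$ satisfies
\[
\lim_{t\to\infty}\mathcal W_{\mathsf d}(\Law Z_t,\vartheta)=0 .
\]
\end{thm}

\begin{cor}\label{cor}
Under the same hypotheses, $\vartheta$ is the unique invariant measure of $P$. It is ergodic, and it gives full mass to $\Vs\times\{y\in V_2:\|y\|_{L^\infty}<1\}$. Moreover, $\mathcal W_{\mathsf d}(P_t^*\delta_z,\vartheta)\to0$ as $t\to\infty$, for every $z\in\cX$.
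\end{cor}

The last assertion implies both forms of stability in \cite[Theorem 6.14]{DSZ}: convergence for $\mathcal W_{\mathsf d}$ in $\vartheta$-probability, and weak convergence from regular initial states.

\subsection{Coupling with a stationary Navier--Stokes flow}
Set $E_0:=1+L_{G_1}/c_0$.

\begin{prop}\label{prop:coupling}
Under the hypotheses of Theorem~\ref{main}, for each $\delta\in(0,1)$ there is $\varepsilon>0$ with the following property. Let $Z$ be any solution with $\E\,\cE(Z_0)\le E_0$. After enlarging $\cF_0$ by an independent random variable, one can find a probability measure $\QQ=\rho\,\PP$, a process $\ub$ and an event $\Omega_*$, with $\rho$ and $\Omega_*$ measurable for $\cF_\infty$, such that
\begin{enumerate}[(i)]
\item $\Law_\QQ\ub_t=\pi$ for every $t\ge0$;
\item $\QQ(\Omega_*)\ge1-\delta$, and $\varepsilon\rho\le\frac12$ on $\Omega_*$;
\item $\E_\QQ\big[\one_{\Omega_*}\mathsf d(Z_t,(\ub_t,0))^2\big]\to0$ as $t\to\infty$.
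\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1: the change of measure.} Enlarge $\cF_0$ by an independent variable $\ub_0$ of law $\pi$. Let $\Lambda>0$, to be chosen in Step 4, and set
\[
\eta=\tfrac12\nu\lambda_{M+1},\qquad h(t,\bx)=\eta\,G_1^{-1}(\bu_t)P_M(\bu_t-\bx).
\]
Proposition~\ref{prop:NS}(i) applies to $D(t,\bx)=G_1(\bx)h(t,\bx)$, with $\xi_t=C(1+\|\bu_t\|)$. Let $\ub$ solve \eqref{NS} from $\ub_0$ with this $D$ up to the time
\[
\tau=\inf\Big\{t\ge0:\int_0^t\|h(s,\ub_s)\|_{U_1}^2\,\dd s\ge\Lambda\Big\},
\]
and with $D=0$ afterwards. Write $h_t=\one_{\{t\le\tau\}}h(t,\ub_t)$ and
\[
\rho=\exp\Big(-\int_0^\infty(h_t,\dd W_1)_{U_1}-\frac12\int_0^\infty\|h_t\|^2_{U_1}\,\dd t\Big).
\]
Since $\int_0^\infty\|h_t\|_{U_1}^2\,\dd t\le\Lambda$, the measure $\QQ=\rho\,\PP$ is a probability. It is equivalent to $\PP$, agrees with $\PP$ on $\cF_0$, and satisfies $\E_\QQ\rho=\E\rho^2\le e^\Lambda$.

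By Girsanov's theorem, $\widetilde W_1=W_1+\int_0^\cdot h_s\,\dd s$ and $W_2$ are independent Wiener processes under $\QQ$. The process $\ub$ solves \eqref{NS} with $D=0$ and noise $\widetilde W_1$. Under $\QQ$ it is therefore the stationary ergodic Markov process with marginal $\pi$, and its law depends on neither $Z$ nor $\Lambda$. This proves (i). We work under $\QQ$ for the rest of the proof.

\smallskip
\textit{Step 2: the relative energy.} Put $\bv=\bu-\ub$ and
\[
\cR=\|\bv\|^2+\beta\|\nabla\varphi\|^2=\mathsf d(Z,(\ub,0))^2 .
\]
For $t\le\tau$ we have $G_1(\bu_t)h_t=\eta P_M\bv_t$ by \ref{Hnd}, so that
\[
\dd\bv+\big[\nu\bA\bv+\eta P_M\bv+\bB(\bu,\bv)+\bB(\bv,\ub)+\beta\Delta\varphi\nabla\varphi\big]\dd t=\big[G_1(\bu)-G_1(\ub)\big]\dd\widetilde W_1 .
\]
We use \eqref{B}, \ref{HG1} and the inequality $\nu\|\nabla\bv\|^2+2\eta\|P_M\bv\|^2\ge\nu\lambda_{M+1}\|\bv\|^2$ to obtain
\[
\dd\|\bv\|^2\le\big[-\kappa_1(\ub)\|\bv\|^2-2\beta(\bv\cdot\nabla\varphi,\Delta\varphi)\big]\dd t+\dd\cM,
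\]
where $\kappa_1(\bx)=\nu\lambda_{M+1}-L_{G_1}-K_L^4\nu^{-1}\|\nabla\bx\|^2$. Now add $\beta$ times \eqref{H1}, which is valid by Remark~\ref{rem:Q}. The coupling terms combine into
\[
2\beta(\ub\cdot\nabla\varphi,\Delta\varphi)\le2\beta^2\|\Delta\varphi\|^2+\tfrac12K^2\|\nabla\ub\|^2\|\nabla\varphi\|^2,
\]
by \eqref{Kort}. With $\kappa_2(\bx)=\ell+K^2\|\nabla\bx\|^2/(2\beta)$, this gives, for $t\le\tau$,
\begin{equation}\label{R1}
\dd\cR\le\big[-\kappa_1(\ub)\|\bv\|^2+\kappa_2(\ub)\,\beta\|\nabla\varphi\|^2\big]\dd t+\dd\cM .
\end{equation}

By \eqref{pi} and Condition~\ref{cond}, $\kappa_1,\kappa_2\in L^1(\pi)$ and $\pi(\kappa_1)>0$. By monotone convergence we can fix $n>0$ such that $\min\{\kappa_1,n-\kappa_2\}$ has positive $\pi$-mean. Subtracting a nonnegative constant from this function, we get $\kappa\in L^1(\pi)$ and $c\in(0,a/3]$ with
\[
\kappa\le\kappa_1,\qquad\kappa+\kappa_2\le n,\qquad\pi(\kappa)=2c .
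\]
Then \eqref{R1} yields, for $t\le\tau$,
\begin{equation}\label{R2}
\dd\cR\le\big[-\kappa(\ub)\,\cR+n\beta\|\nabla\varphi\|^2\big]\dd t+\dd\cM .
\end{equation}

\smallskip
\textit{Step 3: a Foias--Prodi estimate.} Let $\Gamma_t=\int_0^t\kappa(\ub_s)\,\dd s$. By Birkhoff's theorem, $\Gamma_t/t\to2c$ almost surely. Hence there is $r>0$, independent of $Z$ and $\Lambda$, such that
\[
\sigma:=\inf\{t\ge0:|\Gamma_t-2ct|\ge ct+r\}\quad\text{satisfies}\quad\QQ(\sigma<\infty)\le\delta/3 .
\]
Set $\zeta=\sigma\wedge\tau$. For $t\le\zeta$ we have $ct-r\le\Gamma_t\le at+r$. Multiplying \eqref{R2} by $e^{\Gamma_t}$, we find
\[
e^{ct-r}\,\E_\QQ[\one_{\{t<\zeta\}}\cR_t]\le\E_\QQ\big[e^{\Gamma_{t\wedge\zeta}}\cR_{t\wedge\zeta}\big]\le\E_\QQ\cR_0+n\beta e^r\,\E_\QQ\int_0^\infty e^{as}\|\nabla\varphi_s\|^2\,\dd s .
\]
Here $\E_\QQ\cR_0\le2E_0+L_{G_1}/(\nu\lambda_1)$ by \eqref{pi}. The last expectation is at most $\mu_1|\OO|/a$, by \eqref{decay} and Remark~\ref{rem:Q}. Therefore
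\begin{equation}\label{FP}
\E_\QQ[\one_{\{t<\zeta\}}\cR_t]\le C_*e^{-ct},\qquad\text{with $C_*$ independent of $Z$ and $\Lambda$.}
\end{equation}

\smallskip
\textit{Step 4: choice of $\Lambda$.} On $\{\tau<\infty,\ \sigma=\infty\}$ we have $\int_0^\zeta\|h_t\|_{U_1}^2\,\dd t=\Lambda$. Markov's inequality and \eqref{FP} give
\[
\QQ(\tau<\infty,\ \sigma=\infty)\le\frac{\eta^2C_*}{c\,\Lambda}\,\sup_{\bx}\|G_1^{-1}(\bx)\|^2_{\mathcal L(\Hs,U_1)} .
\]
Fix $\Lambda$, independent of $Z$, so that the right-hand side is at most $\delta/3$. Since $\E_\QQ\rho\le e^\Lambda$, we also have $\QQ(\rho>3e^\Lambda/\delta)\le\delta/3$. Thus (ii) holds with
\[
\Omega_*=\{\zeta=\infty,\ \rho\le3e^\Lambda/\delta\},\qquad\varepsilon=\delta e^{-\Lambda}/6,
\]
and (iii) follows from \eqref{FP}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a Lipschitz function $f:\cX\to[0,1]$ and set
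\[
S=\sup\ \limsup_{t\to\infty}\E f(Z_t),
\]
where the supremum runs over all solutions, on all filtered spaces, with $\E\,\cE(Z_0)<\infty$. A time shift of a solution is again a solution. So, by \eqref{energy}, the supremum does not change if we require $\E\,\cE(Z_0)\le E_0$.

\smallskip
\textit{Step 1.} We claim that, for any such solution and any $\cF_\infty$-measurable $\chi$ with $\frac12\le\chi\le1$,
\begin{equation}\label{weight}
\limsup_{t\to\infty}\E[\chi f(Z_t)]\le S\,\E\chi .
\end{equation}
Suppose first that $\chi$ is $\cF_T$-measurable. Under the equivalent probability $\chi\PP/\E\chi$, the increments of $W_1,W_2$ after time $T$ are still independent Wiener processes relative to $(\cF_{T+t})_{t\ge0}$. Hence $Z_{T+\cdot}$ is a solution with finite mean initial energy, and \eqref{weight} holds by the definition of $S$. The general case follows because $\E[\chi\,|\,\cF_T]\to\chi$ in $L^1$ and $f$ is bounded.

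\smallskip
\textit{Step 2.} Let $\delta\in(0,1)$ and let $\varepsilon$ be given by Proposition~\ref{prop:coupling}. For a solution with $\E\,\cE(Z_0)\le E_0$, the weight $\chi=1-\varepsilon\rho\one_{\Omega_*}$ takes values in $[\frac12,1]$, and
\[
\E f(Z_t)=\varepsilon\,\E_\QQ[\one_{\Omega_*}f(Z_t)]+\E[\chi f(Z_t)] .
\]
By properties (iii) and (i),
\[
\E_\QQ[\one_{\Omega_*}f(Z_t)]\le\E_\QQ f(\ub_t,0)+o(1)=\vartheta(f)+o(1).
\]
By (ii), $\E\chi\le1-\varepsilon(1-\delta)$. Thus \eqref{weight} gives
\[
\limsup_{t\to\infty}\E f(Z_t)\le\varepsilon\,\vartheta(f)+\big(1-\varepsilon(1-\delta)\big)S .
\]
Since $\varepsilon$ does not depend on the solution, we may replace the left-hand side by $S$. This gives $(1-\delta)S\le\vartheta(f)$, and so $S\le\vartheta(f)$.

Applying the same bound to $1-f$, we conclude that $\E f(Z_t)\to\vartheta(f)$ for every solution with finite mean initial energy. That is, $\Law Z_t$ converges weakly to $\vartheta$. By \eqref{energy} the second moments of $\mathsf d(Z_t,0)$ are bounded. Weak convergence with uniformly integrable first moments is convergence for $\mathcal W_{\mathsf d}$ \cite[Theorem 6.9]{Vi}.
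\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The convergence is Theorem~\ref{main} applied to $Z^z$, and the invariance is Proposition~\ref{prop:inv}. Let $f$ be bounded and Lipschitz. If $\mu$ is invariant, then $\mu(f)=\mu(P_tf)\to\vartheta(f)$ by dominated convergence, so $\mu=\vartheta$. Likewise, $t^{-1}\int_0^tP_sf\,\dd s\to\vartheta(f)$ in $L^2(\vartheta)$. This extends to all $f\in L^2(\vartheta)$ by density, since each $P_s$ is a contraction on that space. Hence $\vartheta$ is ergodic. The claim on the support follows from \eqref{pi} and $\vartheta=\pi\otimes\delta_0$.
\end{proof}

\appendix
\section{Comparison of the conditions on the parameters}\label{app}

The theorems of \cite{DSZ} assume $\beta\ge\overline\beta$ and $M\ge\overline N$, where by \cite[Condition 6.6]{DSZ}
\begin{equation}\label{theirs}
\Big(\frac14\min\Big\{\nu\lambda_{\overline N},\frac{\overline\beta^2}{K_\Delta^2}\Big\}-2\max\{L_{G_1},L_{G_2}\}\Big)\,m\ge3\max\{\mathfrak C_1+2,\ \mathfrak C_2+2,\ 2(\mathfrak C_3+1)\}.
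\end{equation}
The factor $m>0$ is a minimum of three terms, two of which show that
\[
m\le\frac{\nu^4}{27K_L^8(1+\nu^{-2})},\qquad m\le\frac{\overline\beta}{4K_q^2}.
\]
Here $q=2\gamma/(\gamma-2)$ for a structural exponent $\gamma>2$, and the constants $K_q,K_\Delta$ satisfy $\|y\|_{L^q}\le K_q\|\nabla y\|$ and $\|y\|_{H^2}\le K_\Delta\|\Delta y\|$ on $V_2$.

No values are assigned to the $\mathfrak C_i$. They are introduced in \cite[Lemmas B.4--B.6]{DSZ} as constants in upper bounds, depending on the structural data but not on $\nu$ or $\beta$, and those bounds persist when the constants are increased. The theorems thus assert that suitable constants of this kind exist. The next lemma shows that Corollary~\ref{cor} provides them explicitly.

\begin{lem}
If $\mathfrak C_1\ge L_{G_1}$ and $\mathfrak C_3\ge|\OO|^{2/\gamma}(L_F+L_{G_2})^3$, then \eqref{theirs} implies Condition~\ref{cond} for all $\beta\ge\overline\beta$ and $M\ge\overline N$.
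\end{lem}

\begin{proof}
The bounds on $m$ give
\begin{equation}\label{conseq}
\min\Big\{\nu\lambda_{\overline N},\frac{\overline\beta^2}{K_\Delta^2}\Big\}\ge8L_{G_1}+\max\Big\{\frac{324K_L^8\mathfrak C_1(1+\nu^{-2})}{\nu^4},\ \frac{96K_q^2\mathfrak C_3}{\overline\beta}\Big\}.
\end{equation}
Since $K_L^4/(2\nu^2)\le1+K_L^8/\nu^4$, the second inequality of Condition~\ref{cond} follows. Testing the inequalities that define $K_\Delta$ and $K_q$ on the first Dirichlet eigenfunction gives $K_\Delta\mu_1\ge1$ and $K_q^2\mu_1\ge|\OO|^{-2/\gamma}$. Hence \eqref{conseq} also yields
\[
(\overline\beta\mu_1)^3\ge96\,|\OO|^{-2/\gamma}\mathfrak C_3>(L_F+L_{G_2})^3,
\]
which implies the first inequality.
\end{proof}

By \eqref{conseq}, condition \eqref{theirs} forces $\overline\beta$ to grow at least like $\nu^{-3}$ as $\nu\to0$. Under Condition~\ref{cond}, a single value of $\beta$ serves for all viscosities.

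\end{document}
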